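# Optomechanically Induced Transparency and Absorption Below, At and Above the Self-Oscillation Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The probe transmission of a pumped optomechanical cavity is usually computed from linearized input/output theory, which has a pole at the self-oscillation threshold and does not apply beyond it. We derive a transmission formula for a sideband-resolved device with thermal noise and a Duffing nonlinearity that holds at all pump and probe powers, for red and blue pumping. When the tones are resonant and the resonator is linear, the two-tone radiation pressure force is exactly a gradient. The transmission is then a ratio of two explicit integrals at every power and temperature. With detuning and Duffing nonlinearity, we obtain low-noise line shapes below and above threshold, and the finite gain that replaces the pole. We also prove sharp limits on the output of the amplifier and on the power that the notch filter can reject, for pumps up to about five times threshold.

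## 1 Introduction

A microwave cavity coupled to a mechanical resonator by radiation pressure can serve as an amplifier or as a very narrow filter [1–4]. Both uses rest on optomechanically induced transparency (OMIT) and absorption (OMIA), which are described by a formula obtained by linearizing the equations of motion [5,6].

Kumar *et al.* [7] tested this formula against the frequencies and powers of both tones, the pumping scheme and the temperature. They found excellent agreement except on approaching the self-oscillation threshold, and they left that regime open. It is the regime in which an amplifier has large gain.

Several works go beyond the linear theory. Zhou *et al.* [4] and Shevchuk *et al.* [8] treated a Duffing resonator, and Xiong *et al.* [9] computed second-order sidebands. Kronwald and Marquardt [10] and Zhang *et al.* [11] studied quantum nonlinearities. For a single tone, Marquardt *et al.* [12] expressed the force at large amplitude through Bessel functions and found the thermal distribution of the amplitude. Cattiaux *et al.* [13] measured this regime at microwave frequencies.

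Three works are closest to ours. Børkje [14] found an effective potential for one red pump combined with a direct mechanical force. Amitai *et al.* [15] derived the two-tone drift as a Bessel series and reduced it to a noiseless phase-locking equation at fixed amplitude. Jansen and Verhagen [16] analyzed the energy balance under a modulated pump. Amplitude locking by two tones [17] and synchronization in a weakly nonlinear model with noise [18] have also been studied. To our knowledge, the thermal state under two tones of arbitrary strength has not been found, nor has the resulting transmission.

Here we obtain both on resonance, and we follow the transmission through the threshold off resonance. The main observation is that the sideband amplitudes obey a Helmholtz equation in the phase plane of the resonator, which makes the resonant force curl-free. The work is theoretical, and we use the device of Ref. [7] only for numerical estimates.

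## 2 Optomechanically induced transparency and absorption

The beat between pump and probe drives the resonator, whose motion modulates the phase of the cavity field with some index $\beta$. A fraction $J_1(\beta)$ of the pump amplitude is thereby moved to the probe frequency, and a fraction $J_0(\beta)$ of the probe remains there. The linear theory sets $J_0=1$ and $J_1=\beta/2$. Near threshold the net damping vanishes, so the neglected terms and the noise control the response.

Let the pump frequency be $\omega_d=\omega_p+\sigma\Omega$, with $\Omega>0$ and $\sigma=+1$ ($-1$) for blue (red) pumping. In a frame rotating at the probe frequency $\omega_p$, the classical equations for the cavity field $a$ and mechanical amplitude $b$ are [1]

$$
\begin{aligned}
\dot a&=\left[i(\omega_p-\omega_c)-\tfrac{\kappa}{2}+ig_0(b+b^*)\right]a+E_p-\sigma E_de^{-i\sigma\Omega t},\\
db&=\left[-\left(i\Omega_m+i\Lambda|b|^2+\tfrac{\Gamma_m}{2}\right)b+ig_0|a|^2\right]dt+\sqrt{\Gamma_mn_{th}}\,dW .
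\end{aligned}\tag{1}
$$

Here $\omega_c,\kappa$ and $\Omega_m,\Gamma_m$ are the cavity and mechanical frequencies and linewidths, $g_0$ is the coupling, $\Lambda$ the Duffing constant and $n_{th}$ the thermal occupation. The complex Wiener process has $\langle|dW|^2\rangle=dt$. Each $E^2$ is $\kappa_{ext}/2$ times the incident photon flux, where $\kappa_{ext}$ is the external linewidth. The transmission is

$$
S_{21}=1-\frac{\kappa_{ext}\langle a\rangle}{2E_p}\equiv1-\eta s,\qquad \eta=\frac{\kappa_{ext}}{\kappa}\le1,
$$

where the brackets denote the stationary average, including the average over a beat period.

With $E_0^2=\Omega^2\kappa\Gamma_m/4g_0^2$ we define

$$
C=\frac{E_d^2}{E_0^2},\quad P=\frac{E_p^2}{E_0^2},\quad \theta=\frac{4g_0^2n_{th}}{\Omega^2},\quad x=\frac{2(\omega_p-\omega_c)}{\kappa},\quad \delta=\frac{\Omega-\Omega_m}{\Gamma_m},\quad K=\frac{\Lambda\Omega^2}{4g_0^2\Gamma_m}.
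$$

Thus $C$ is the cooperativity, $P$ is the probe power in units of the resonant threshold pump power, and $\theta$ measures temperature. All three are positive. We also put $h=1/(1-ix)$, $\gamma=\arctan x$ and $C_x=C|h|^2$. The formula tested in Ref. [7] is

$$
s_{\rm lin}=\frac{h}{1-\sigma Ch/(1+2i\sigma\delta)}.\tag{2}
$$

For blue pumping it has a pole at $C_x=1$, $\delta=x/2$.

To go further, let $z=\beta e^{i\varphi}=(2g_0/\Omega)\,be^{i\Omega t}$ and $\tau=\Gamma_mt$. We identify plane vectors with complex numbers, so that $\nabla=2\bar\partial$ with $\bar\partial=\partial/\partial z^*$. Bessel functions $J_n$ have argument $\beta$. Define

$$
L=\sqrt P\,J_0+\sqrt C\,J_1e^{-i\sigma\varphi},\qquad A=hL,
$$

$$
v=\left(-\tfrac12+i\delta-iK\beta^2\right)z+2\left(A^*\bar\partial L-A\,\bar\partial L^*\right).\tag{3}
$$

**Theorem 1.** *Fix $C,P,\theta,x,\delta,K$. Let $\epsilon=2\Gamma_m/\kappa\to0$ and then $N=2\Omega/\kappa\to\infty$. For any choice of stationary states of Eq. (1), $s$ converges to*

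$$
s=\langle J_0A\rangle/\sqrt P,\tag{4}
$$

*where the average is over the unique stationary distribution of $dz=v\,d\tau+\sqrt\theta\,dW$.*

From Section 4 onward, $s$ means this limit.

## 3 Derivation

We use one standard result [19]. Let $v$ be a smooth planar field with $v\cdot z\le c-c'|z|^2$ for some $c,c'>0$, and let $\mathcal L=v\cdot\nabla+(\theta/4)\nabla^2$. Then exactly one probability measure satisfies $\langle\mathcal LF\rangle=0$ for all smooth compactly supported $F$, and it has a smooth positive density $p$. Consequently, if drifts converge locally uniformly and their stationary measures are tight, the measures converge too.

*Proof of Theorem 1.* With $\mathcal A=\kappa a/2E_0$ and $\psi=\Omega t$, Eq. (1) becomes

$$
\begin{aligned}
\epsilon\,\frac{d\mathcal A}{d\tau}&=\left[-1+ix+iN\,{\rm Re}(ze^{-i\psi})\right]\mathcal A+\sqrt P-\sigma\sqrt Ce^{-i\sigma\psi},\qquad \epsilon\,\frac{d\psi}{d\tau}=N,\\
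dz&=\left[\left(-\tfrac12+i\delta-iK\beta^2\right)z+iN|\mathcal A|^2e^{i\psi}\right]d\tau+\sqrt\theta\,dW .
\end{aligned}
$$

The disc $|\mathcal A|\le\sqrt P+\sqrt C$ is attracting, so the force on $z$ is bounded. Stationary states therefore exist, and $\langle\beta^2\rangle$ is bounded uniformly in $\epsilon$. Multiplying the stationarity condition by $\epsilon$ shows that any weak limit as $\epsilon\to0$ is invariant under the fast flow of $(\mathcal A,\psi)$ at frozen $z$.

This flow is solved, as in Ref. [12], with

$$
G=\exp\left[\tfrac12(ze^{-i\psi}-z^*e^{i\psi})\right]=\sum_ne_ne^{-in\psi},\qquad e_n=J_ne^{in\varphi}.
$$

Every trajectory approaches

$$
\mathcal A=G^*\sum_nh_nL_ne^{-in\psi},\qquad h_n=\frac1{1-ix-inN},\qquad L_n=\sqrt Pe_n-\sigma\sqrt Ce_{n-\sigma},
$$

where $L_0=L$ and $h_0=h$. In the limiting measure $\mathcal A$ is therefore given by this expression, and $\psi$ is uniform for each $z$.

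Test functions of $z$ alone then show that $z$ has the stationary distribution for the $\psi$-averaged force. Since $h_{n+1}h_n^*=(h_{n+1}+h_n^*)/(2-iN)$, that force is

$$
iN\sum_nh_{n+1}h_n^*L_{n+1}L_n^*=\frac{iN}{2-iN}\sum_n\left(h_nL_nL_{n-1}^*+h_n^*L_n^*L_{n+1}\right).
$$

The $\psi$-average of $\mathcal A$ is $\sum_ne_n^*h_nL_n$.

By Parseval's identity, $\sum|e_n|^2=1$ and $\sum|L_n|^2=P+C$. Also $|h_n|\le1/(N-|x|)$ for $n\ne0$ and $N>|x|$. As $N\to\infty$, the force therefore tends uniformly to $-(hLL_{-1}^*+h^*L^*L_1)$, and the mean field tends uniformly to $J_0A$. Differentiating $G$ gives

$$
2\bar\partial L_n=-L_{n+1},\qquad 2\partial L_n=L_{n-1},\tag{5}
$$

which turns the force into the last term of Eq. (3). The forces are uniformly bounded, so the measures are tight and converge. Finally, $s=\langle\mathcal A\rangle/\sqrt P$. ∎

We will need the polar components of $v$. Using $2\bar\partial=e^{i\varphi}(\partial_\beta+i\beta^{-1}\partial_\varphi)$, $\partial_\varphi L=-i\sigma(L-\sqrt PJ_0)$ and ${\rm Re}\,h=|h|^2$, we find

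$$
\begin{aligned}
v_\beta&=-\frac\beta2+\frac{2\sigma}\beta\left(|A|^2-\sqrt PJ_0\,{\rm Re}A\right)=R(\beta)+\frac{2\sigma}\beta\sqrt{C_xP}\,J_0J_1\cos(\sigma\varphi+\gamma),\\
v_\varphi&=\beta(\delta-K\beta^2)+2\,{\rm Im}(A^*\partial_\beta L).
\end{aligned}\tag{6}
$$

Here $R=-\frac\beta2(1-\sigma C_xq)$ and $q=(2J_1/\beta)^2\le1$.

Let $j\approx2.405$ be the first zero of $J_0$, and put $C_0=1/q(j)\approx5.36$. Let $\bar p(\beta)$ be the angular average of $p$.

**Lemma.**

*(a) The conditional mean of $v_\beta$ at fixed $\beta$ equals $(\theta/4)(\ln\bar p)'$. In particular, $|(\theta/4)(\ln\bar p)'-R|\le\sqrt{C_xP}$, and $\bar p$ has a Gaussian tail.*

*(b) For red pumping, $v_\beta<0$ when $\beta>\sqrt P$.*

*(c) For blue pumping, $v_\beta<0$ when $\beta\ge j$, provided that*

$$
C_x+\tfrac12\sqrt{C_xP}<C_0 .\tag{7}
$$

*Proof.* For (a), the stationary current $vp-(\theta/4)\nabla p$ has zero flux through every circle, and $|2J_0J_1/\beta|\le1$.

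For (b), maximizing Eq. (6) over $\sqrt{C_x}|J_1|$ gives $v_\beta\le-\beta/2+P/2\beta$.

For (c), $(J_0^2+J_1^2)'=-2J_1^2/\beta\le0$. Hence both $J_1^2$ and $2|J_0J_1|$ are at most $J_1(j)^2$ for $\beta\ge j$, and the claim follows from Eq. (6). ∎

At 250 mK the device of Ref. [7] has $\kappa/2\pi=83$ kHz, $\kappa_{ext}/2\pi=44$ kHz, $\Omega_m/2\pi=3.8$ MHz, $\Gamma_m/2\pi=15.3$ Hz, $g_0/2\pi=0.56$ Hz and $\omega_c/2\pi=6$ GHz. These values give $\epsilon\approx4\times10^{-4}$, $N\approx92$, $\eta\approx0.53$ and $\theta\approx1.2\times10^{-10}$. The threshold pump power is about $-48$ dBm. The probe powers of $-116$ to $-86$ dBm correspond to $P\approx1.5\times10^{-7}$ to $1.5\times10^{-4}$, and the strongest blue pump shown there has $C\approx0.34$.

## 4 Results and Discussion

We begin on resonance, where $h=1$. The last term of Eq. (3) is then twice the current ${\rm Im}(L^*\nabla L)$, rotated by $90^\circ$. Its curl is $2\,{\rm Im}(L^*\nabla^2L)$. But Eq. (5) gives $\nabla^2L=-L$, so the curl vanishes at all amplitudes. The same argument applies to any finite set of tones at frequencies $\omega_c+n\Omega_m$.

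For two tones the potential involves

$$
U_0=\frac{\beta^2}4-\sigma C\left(1-J_0^2-J_1^2\right),\qquad M=\beta\left(J_0^2+J_1^2\right)-J_0J_1 .
$$

**Theorem 2.** *Let $x=\delta=K=0$. For both pumping schemes and all $C,P,\theta>0$, the stationary density is $p\propto e^{-4U/\theta}$ with $U=U_0-2\sigma\sqrt{CP}\,M\cos\varphi$. With $y=8\sqrt{CP}\,M/\theta$,*

$$
\boxed{\;S_{21}=1-\eta\,\frac{\displaystyle\int_0^\infty e^{-4U_0/\theta}\left[J_0^2I_0(y)+\sigma\sqrt{C/P}\,J_0J_1I_1(y)\right]\beta\,d\beta}{\displaystyle\int_0^\infty e^{-4U_0/\theta}I_0(y)\,\beta\,d\beta}\;}\tag{8}
$$

*Suppose also that Eq. (7) holds (blue) or that $P<j^2$ (red). Then, as $\theta\to0$,*

$$
s\to\frac{\beta^2J_0}{4\sqrt{CP}\,J_1},\qquad\text{where}\qquad\frac{\beta^2}4=\sigma CJ_1^2+\sqrt{CP}\,J_0J_1\tag{9}
$$

*has exactly one root in $(0,j)$.*

*Proof.* The relations $J_0'=-J_1$ and $J_1'=J_0-J_1/\beta$ give

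$$
M'=J_0J_1/\beta,\qquad M=\beta(J_0J_1'+J_1^2).
$$

By the first identity, $v_\beta=-\partial_\beta U$. By the second, $v_\varphi=-2\sigma\sqrt{CP}\,M\sin\varphi/\beta=-\partial_\varphi U/\beta$. Hence $e^{-4U/\theta}$ carries no current and is the stationary density. Integrating Eq. (4) over $\varphi$ gives Eq. (8).

Next, $M>0$ for $\beta>0$, because $M'>0$ on $(0,j)$ and $M\ge(\beta-\frac12)(J_0^2+J_1^2)$. The minimum of $U$ therefore has $\sigma\cos\varphi=1$, and by the Lemma it has $\beta<j$. On this ray,

$$
\partial_\beta U=\frac{2J_1^2}\beta\left[\frac1q-\sigma C-\sqrt{CP}\,\frac{J_0}{J_1}\right].
$$

Since $q'<0$ and $(J_0/J_1)'=-M/\beta J_1^2<0$, the bracket increases from $-\infty$ to $C_0-\sigma C>0$ on $(0,j)$. The minimum is thus unique, and $p$ concentrates there. At that point $\beta^2/4=\sqrt CJ_1L$, which gives Eq. (9). ∎

Equation (8) is finite and smooth at $C=1$. The same expression describes the transparency window, the absorption dip, gain saturation and the locked self-oscillator.

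We now restore the detunings and the Duffing term, starting below threshold.

**Theorem 3.** *Let $x,\delta,K$ be arbitrary.*

*(a) If $\sigma C_x<1$, then $s=s_{\rm lin}+O\big((P+\theta)^{3/2}/\sqrt P\big)$ as $P,\theta\to0$.*

*(b) Let $C_x+P/2<1$ (blue) or $P\le1$ (red). Consider the curve, parametrized by $\beta$,*

$$
\cos(\sigma\varphi+\gamma)=\frac{\sigma\beta^2/4-C_xJ_1^2}{\sqrt{C_xP}\,J_0J_1},\qquad\delta=K\beta^2-\frac2\beta\,{\rm Im}(A^*\partial_\beta L),\qquad s=\frac{J_0A}{\sqrt P}.\tag{10}
$$

*Every limit of $s$ as $\theta\to0$ is a weighted mean of the values on this curve at the given $\delta$. Where the curve is single-valued, it is the limiting line shape.*

*Proof.* (a) We have $R\le-c\beta$ for some $c>0$, so

$$
\mathcal L\beta^n\le n\beta^{n-1}\left(-c\beta+\sqrt{C_xP}\right)+\theta n^2\beta^{n-2}/4\qquad(n\ge2).
$$

This gives $\langle\beta^n\rangle=O((P+\theta)^{n/2})$. With $h_+=h^*$ and $h_-=h$, expansion of Eq. (3) yields

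$$
v=\lambda z+\sigma h_\sigma\sqrt{CP}+O(\beta^3+\sqrt P\beta^2+P\beta),\qquad\lambda=\tfrac12(\sigma Ch_\sigma-1)+i\delta .\tag{11}
$$

Stationarity gives $\langle v\rangle=0$, which determines $\langle z\rangle$ to within $O((P+\theta)^{3/2})$. Substitution into

$$
s=h+\tfrac12h\sqrt{C/P}\,\langle\beta e^{-i\sigma\varphi}\rangle+O\left(\langle\beta^2\rangle+\langle\beta^3\rangle/\sqrt P\right)
$$

gives Eq. (2) with the stated error.

(b) Equation (10) lists the zeros of $v$. By the Lemma the stationary measures are tight, and any limit of them is invariant under the flow of $v$. By the Poincaré recurrence and Poincaré–Bendixson theorems, such a measure is carried by equilibria and periodic orbits. It remains to exclude periodic orbits.

The force in Eq. (3) equals $|h|^2\nabla(\beta^2/4-U)-i\,({\rm Im}\,h)\nabla|L|^2$. The last term is divergence-free, as are the terms in $\delta$ and $K$. Using $\nabla^2(M\cos\varphi)=-2J_1^2\cos\varphi/\beta$ and $4J_1J_1'/\beta=J_0^2-J_2^2$, we obtain

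$$
\nabla\cdot v\le-1+\sigma C_x(J_0^2-J_2^2)+2\sqrt{C_xP}\,|J_1| .
$$

For blue pumping, $2\sqrt{C_xP}|J_1|\le2C_xJ_1^2+P/2$ and $J_0^2+2J_1^2\le1$. Hence $\nabla\cdot v\le-1+C_x+P/2<0$.

For red pumping, the Lemma confines periodic orbits to $\beta\le1$. There $J_0^2-J_2^2\ge\frac12$ and $|J_1|\le\frac12$, so $\nabla\cdot v\le-1+P/2<0$.

Bendixson's criterion excludes periodic orbits in both cases. ∎

At threshold the drift reduces to that of a forced Hopf oscillator, whose one-third power law [20] and response with noise [21] are known in other settings. The next result gives the limit and the coefficients for the optomechanical problem. Its solvable case uses the familiar fact that a divergence-free drift along the level sets of a potential leaves the Gibbs density unchanged [22].

**Theorem 4.** *For blue pumping, fix $x$ and $K$ and put $\alpha=8K-2x$. Let $\theta\to0$ with $\lambda=\ell\sqrt\theta$ and $\sqrt P=f\theta^{3/4}$, where $\lambda$ is defined in Eq. (11) and $\ell\in\mathbb C$ and $f>0$ are fixed. Then $\sqrt\theta\,s\to e^{2i\gamma}\langle\zeta^*\rangle/2f$, where $\zeta$ is the stationary solution of*

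$$
d\zeta=\left[\ell\zeta-\tfrac18(1+i\alpha)|\zeta|^2\zeta+f\right]d\tau'+dW .\tag{12}
$$

*On the line $\ell=(1+i\alpha)r/8$ with $r$ real, which passes through the pole of Eq. (2),*

$$
\sqrt\theta\,s\to\frac{e^{i(2\gamma+\arctan\alpha)}}{2f}\;\frac{\int_0^\infty t^2I_1(Yt)\,e^{-(t^2-r)^2/8}\,dt}{\int_0^\infty t\,I_0(Yt)\,e^{-(t^2-r)^2/8}\,dt},\qquad Y=\frac{4f}{\sqrt{1+\alpha^2}} .\tag{13}
$$

*Proof.* The cubic term of $v$ at $P=0$ is $-[C_x/8+i(K-C_xx/4)]\beta^2z$, and $C_x=1+2\sqrt\theta\,{\rm Re}\,\ell\to1$. Set $z=\theta^{1/4}e^{-i\gamma}\zeta$ and $\tau'=\sqrt\theta\,\tau$. The rescaled drift then converges locally uniformly to that of Eq. (12).

For some $c>0$ we have $1-q\ge c\min(\beta^2,1)$. By Eq. (6), for small $\theta$ the rescaled radial drift is at most

$$
-\tfrac12|\zeta|\left[c\min(|\zeta|^2,\theta^{-1/2})-2|\ell|\right]+2f\le-|\zeta|+{\rm const}.
$$

Thus $\langle|\zeta|^2\rangle$ is bounded and the stationary measures converge. The function $\theta^{-1/4}J_0J_1e^{-i\varphi}$ is bounded by $|\zeta|/2$ and tends locally uniformly to $e^{i\gamma}\zeta^*/2$. Equation (4) now gives the first claim.

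On the stated line, the drift of Eq. (12) is $-(1+i\alpha)\nabla H$ with

$$
H=\frac{(|\zeta|^2-r)^2}{32}-{\rm Re}\,\frac{f\zeta^*}{1+i\alpha}.
$$

The field $i\nabla H$ is divergence-free and tangent to the level sets of $H$, so the density is proportional to $e^{-4H}$. Angular integration gives Eq. (13). ∎

At the pole itself, $r=0$. The limits $f\to0$ and $f\to\infty$ of Eq. (13) then give, respectively,

$$
|S_{21}|\simeq\eta\sqrt{\frac8{\pi\theta(1+\alpha^2)}},\qquad|S_{21}|\simeq\frac{\eta}{P^{1/3}(1+\alpha^2)^{1/6}} .\tag{14}
$$

For the device of Ref. [7] with $\alpha=0$, the first expression is about 98 dB, while the second is about 40 dB for a $-116$ dBm probe. The probe therefore limits the gain long before the noise does.

Balancing the terms of Eq. (12) gives an estimate of where Eq. (2) fails, namely $1-C_x\lesssim P^{1/3}(1+\alpha^2)^{1/6}$. For $\alpha=0$ and the probe powers of Ref. [7], this is within 0.5% to 5% of the threshold pump power. A Duffing term widens the range.

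Above threshold, let $1<C_x<C_1$, where $1/C_1$ is the height of the first side lobe of $q$, so that $C_1\approx57$. Then $R$ has a single positive zero $\beta_0$, with $R'(\beta_0)<0$. Define

$$
\varpi(\beta)=-K\beta^2-\frac{2C_xxJ_1J_1'}\beta,\qquad Q(\beta)=-\int_{\beta_0}^\beta\frac{\varpi(\beta')-\varpi(\beta_0)}{R(\beta')}\,d\beta' ,
$$

and, with all functions evaluated at $\beta_0$,

$$
k=Q',\qquad D=\tfrac14\left(\beta_0^{-2}+k^2\right),\qquad B=\frac{2\sqrt C}{\beta_0}\left[h^*J_0(J_1'+ikJ_1)+hJ_1^2\right].
$$

For $k=0$ and $x=0$, $|B|$ reproduces the locking strength of Ref. [15] in the resolved-sideband limit. The recurrence used below is the classical one for a noisy phase-locked oscillator [23].

**Theorem 5.** *For blue pumping, fix $x$, $K$ and $1<C_x<C_1$, with $B\neq0$. Let $\theta\to0$ with $\sqrt P=f\theta$ and $\delta+\varpi(\beta_0)+\frac\theta4\nabla^2Q(\beta_0)=\theta D\nu$, where $f>0$ and $\nu\in\mathbb R$ are fixed. Then*

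$$
\sqrt P\,s\to h\sqrt C\,J_0(\beta_0)J_1(\beta_0)\,\frac{B^*}{|B|}\,\frac{I_{1+i\nu}(f|B|/D)}{I_{i\nu}(f|B|/D)} .\tag{15}
$$

*Proof.* By part (a) of the Lemma,

$$
\ln\frac{\bar p(\beta)}{\bar p(\beta_0)}=\frac4\theta\int_{\beta_0}^\beta R\,d\beta'+O(|\beta-\beta_0|).
$$

The probability outside any neighborhood of $\beta_0$ is therefore $O(e^{-c/\theta})$.

Let $\Phi=\varphi+Q(\beta)$, which is smooth near $\beta_0$. The choice of $Q$ cancels the $\beta$ dependence of the probe-free part of $v\cdot\nabla\Phi$. Near $\beta_0$, Eq. (6) then gives

$$
\mathcal L\Phi=\theta\left[D\nu+f\,{\rm Im}(Be^{-i\Phi})+O(|\beta-\beta_0|+\theta)\right],\qquad\tfrac14|\nabla\Phi|^2=D+O(|\beta-\beta_0|).
$$

Apply stationarity to $e^{-im\Phi}$ multiplied by a radial cutoff equal to one near $\beta_0$, and divide by $\theta$. The terms involving derivatives of the cutoff are exponentially small. Along any subsequence on which the moments converge, $c_m=\lim\langle e^{-im\Phi}\rangle$ satisfies

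$$
B^*c_{m-1}-Bc_{m+1}=\frac{2D}f(m+i\nu)\,c_m\quad(m\ge1),\qquad c_0=1,\qquad|c_m|\le1 .
$$

After removing the factor $(B^*/|B|)^m$, this is the recurrence for $I_{m+i\nu}(f|B|/D)$. The second solution, $(-1)^mK_{m+i\nu}$, is unbounded in $m$. Thus $c_1$ is uniquely determined, and Eq. (4) gives Eq. (15). ∎

For a weak probe, Eq. (15) is a Lorentzian of half width $\theta D\Gamma_m$. For a strong probe it describes injection locking. With $x=K=\nu=0$ and $f\to\infty$ it gives $\sqrt P\,s\to\beta_0J_0(\beta_0)/2$. The coherent output then peaks at $C\approx1.50$, vanishes at $C=C_0$ and reverses its sign beyond that point.

Finally we ask how much power such a device can handle. Put $\rho=(\beta^2+PJ_0^2)^{1/2}$ and $\mu=\max_{0\le\beta\le j}\beta J_0\approx0.807$. This maximum occurs at $\beta_\mu\approx1.256$.

**Theorem 6.** *For blue pumping and all $C,P,\theta,x,\delta,K$,*

$$
\left|s-\tfrac12\langle J_0^2\rangle\right|\le\frac{\langle|J_0|\rho\rangle}{2\sqrt P}+\frac\theta{8\sqrt P}.\tag{16}
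$$

*If Eq. (7) holds, then as $\theta\to0$ the following statements are true for all $x,\delta,K$.*

*(a) The output amplitude obeys $\limsup\sqrt P\,|S_{21}|\le\sqrt P+\eta\mu/2$. The constant $\mu$ cannot be lowered.*

*(b) For $\eta<1$, a perfect notch, $S_{21}\to0$, requires*

$$
P\le P_*=\max_{0\le\beta\le j}\frac{\eta^2\beta^2J_0^2}{4(1-\eta J_0^2)} .\tag{17}
$$

*Conversely, for every $P\le P_*$ there is a pump power satisfying Eq. (7) that gives a perfect notch at $x=\delta=K=0$.*

*Proof.* Let $u=A-\sqrt PJ_0/2$, so that $\sqrt P\,(s-\frac12\langle J_0^2\rangle)=\langle J_0u\rangle$. Equation (6) reads $|u|^2=\rho^2/4+\beta v_\beta/2$. Therefore

$$
|u|\le\frac\rho4+\frac{|u|^2}\rho=\frac\rho2+\frac{\beta v_\beta}{2\rho}.
$$

Put $w=|J_0|/\rho$. Part (a) of the Lemma and an integration by parts give $\langle\beta wv_\beta\rangle=-\frac\theta4\langle2w+\beta w'\rangle$. Since $\rho\ge\beta$,

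$$
2w+\beta w'=\frac{2|J_0|}\rho-\frac{\beta^2|J_0|}{\rho^3}-{\rm sgn}(J_0)\frac{\beta^3J_1}{\rho^3}\ge-1 .
$$

This proves Eq. (16).

Under Eq. (7), the Lemma shows that $\bar p$ decays at a rate of order $1/\theta$ from some point below $j$ onward. The region $\beta>j$ therefore contributes nothing as $\theta\to0$.

(a) Equation (16) and $\rho\le\beta+\sqrt P|J_0|$ give

$$
\sqrt P\,|S_{21}|\le\sqrt P+\tfrac12\eta\langle\beta|J_0|\rangle+\eta\theta/8,
$$

which yields the bound. For sharpness, take $C=1/q(\beta_\mu)$ and $P\to0$ in Eq. (9). Then $\sqrt P\,s\to\mu/2$.

(b) A perfect notch means $s\to1/\eta$. By Eq. (16), some $\beta\le j$ must then satisfy $J_0^2+J_0\rho/\sqrt P\ge2/\eta$. Rearranging and squaring gives Eq. (17).

For the converse, note that the function maximized in Eq. (17) vanishes at $0$ and decreases on $[\beta_\mu,j]$. It therefore equals $P$ at some $\beta\in(0,\beta_\mu]$. At this $\beta$ put

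$$
L=\frac{\sqrt P}{\eta J_0},\qquad\sqrt C=\frac{\beta^2}{4LJ_1}.
$$

Then $L(L-\sqrt PJ_0)=\beta^2/4$, so $L=\sqrt PJ_0+\sqrt CJ_1$. Hence $\beta$ is the root in Eq. (9), and $s=1/\eta$.

It remains to check Eq. (7). Since $L>\beta/2$, we have $C<1/q(\beta_\mu)<1.51$. Since $1-\eta J_0^2\ge2J_1^2$, we have $P\le1/(2q(\beta_\mu))<0.76$. Thus Eq. (7) holds. ∎

For $\eta=0.53$, Eq. (17) gives $P_*\approx0.061$. Within this model and pump range, the device of Ref. [7] could completely reject a tone of at most about $-60$ dBm. Its coherent output for a weak input saturates at about $-61$ dBm. Neither detuning nor a Duffing nonlinearity can raise these limits.

## 5 Conclusion

Equation (4) extends the linear OMIT and OMIA formula to all pump and probe powers. On resonance and without a Duffing term it has the closed form of Eq. (8) at every temperature. With detuning and Duffing nonlinearity, Eqs. (10), (13) and (15) describe the response below, at and above threshold. Theorem 6 gives the power handling of the amplifier and the filter.

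The results have limits. Theorem 1 is asymptotic, and we have not bounded its rate of convergence. The off-resonant closed forms require low noise, and away from the solvable line of Theorem 4 the threshold response is reduced to Eq. (12) but not solved. The model omits quantum noise, frequency fluctuations, power-dependent cavity loss and the higher-order couplings found in Ref. [13]. Reference [7] does not show its anomalous near-threshold traces, so we do not claim to have identified their cause. A measurement of the $P^{-1/3}$ law in Eq. (14), together with the line shape of Eq. (10), would test whether the present model accounts for them.
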